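\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\eh}{\hat e}

\begin{document}

\title{Scalar propagator dressed by gluons and gravitons\\
from a factorized worldline master formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a master formula for the propagator of a colored scalar dressed by any
number of gluons and gravitons. All legs are off shell, and the color may be in
any representation of a compact group. In a suitable parametrization of the
background, the integrand is the product of two copies of the scalar QED
integrand and a color factor. It contains no ghosts, and all its products of
distributions are evaluated in closed form at every multiplicity. The
factorization singles out the curvature coupling $R/4$. Closing the line gives a
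field theory derivation of the Bern--Dunbar--Shimada exponent which is valid off
shell. At zero scalar momentum, and with one additional explicit vertex
containing the structure constants, the formula generates the self-interactions
of gluons and gravitons. This yields a recursion for the complete tree amplitudes
with one scalar line.
\end{abstract}

\section{Introduction}

Master formulas are among the most useful products of the worldline formalism.
The first was obtained for one-loop gluon amplitudes by Bern and
Kosower~\cite{BK} from string theory, and then by Strassler~\cite{Strassler} from
a particle path integral; see ref.~\cite{Schubert} for a review. Open lines were
treated later, in scalar QED~\cite{Daikouji} and in spinor QED~\cite{electron}.
Ahmadiniaz, Bastianelli and Corradini~\cite{ABC} found the formula for a scalar
line with any number of off-shell gluons attached to it, for symmetric or
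antisymmetric powers of the fundamental representation. They left open the
coupling to gravity and the inclusion of gluon self-interactions. Color of mixed
symmetry was subsequently described on closed worldlines~\cite{CE}.

Gravity is harder, because the path integral in curved space needs ghosts and a
regularization~\cite{BZ,BvN}. A formula for any number of photons and one
graviton was given in ref.~\cite{onegrav}. Mogull, Plefka and
Steinhoff~\cite{MPS} obtained one for a neutral scalar with any number of
off-shell gravitons and curvature coupling $R/4$. Their formula contains ghost
terms and contracts the two indices of a graviton in the same way. From two
gravitons on, it involves products of distributions which remain to be
regularized. Compton amplitudes have also been computed from worldlines in phase
space~\cite{Kim}. String theory suggests a simpler structure. In the one-loop
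formula of Bern, Dunbar and Shimada~\cite{BDS}, the left and right indices of the
gravitons enter through two separate copies of the gauge theory exponent. That
formula was obtained on shell, and its use relies on left and right derivatives
inherited from the worldsheet; see the discussion in ref.~\cite{BDSreview}.

Here we show that this structure holds exactly off shell in field theory, for
gluons and gravitons together. The main result is eq.~\eqref{eq:master}, with the
rules~\eqref{eq:rules}. Without gravitons it reduces to the formula of
ref.~\cite{ABC}, extended to any representation. Compared with ref.~\cite{MPS},
it includes gluons and the two-form, has no ghosts, and factorizes into left and
right parts. Moreover, three numbers give the values of all its singular products
at all multiplicities. We then close the line, and finally use the same formula
to produce the trees attached to the line.

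Several ingredients are taken from earlier work. The separation of left and right
indices in gravitational actions was studied in
refs.~\cite{Siegel,BernGrant,Hohm,CR}. Our variables are a Cayley parametrization
of the generalized metric of double field theory, and the potential derived in
the appendix is a form of part of the generalized curvature
scalar~\cite{HHZ,HK}. The Weyl-ordered treatment of curved worldlines follows
refs.~\cite{dBPSvN,BvN}. The operator that we quantize is the one whose lowest
eigenvalue is Perelman's functional~\cite{Perelman}, and its relation to the
string effective action is known~\cite{OSW,Tseytlin}.

\section{Tree-level amplitudes from Weyl-ordered vertices}
\label{sec:warm}

We first recall how a master formula arises from the Hamiltonian, with scalar QED
as an example. We work in $D$ Euclidean dimensions and omit the delta function of
momentum conservation. The scalar enters with momentum $p$, absorbs
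$k_1,\dots,k_n$ and leaves with $p'=p+\sum_ik_i$. We write
\begin{equation}
P=\tfrac12(p+p'),\quad \Delta_{ij}=\tfrac12|\tau_i-\tau_j|,\quad
\dot\Delta_{ij}=\tfrac12\operatorname{sgn}(\tau_i-\tau_j),\quad
\delta_{ij}=\delta(\tau_i-\tau_j),
\end{equation}
with $\dot\Delta_{ii}=0$.

Let $K=-\partial^2-v^{\rm Weyl}$, where the symbol $v(x,q)$ is a matrix-valued
power series in a background made of $n$ plane waves. For a set $b$ of legs, let
$v_b(q)e^{ik_b\cdot x}$, with $k_b=\sum_{i\in b}k_i$, be the part of $v$ which is
linear in each leg of $b$ and independent of the others. By Weyl ordering, its
matrix element between the momenta $\ell$ and $\ell+k_b$ is $v_b(\ell+k_b/2)$.

In the Dyson series of $e^{-TK}$, the momentum at time $\tau$ is
$q(\tau)=P+\frac12\sum_jk_j\operatorname{sgn}(\tau-\tau_j)$. The free evolution
therefore contributes $e^{-\int_0^Tq^2d\tau}=e^{-Tp'^2+\Xi}$, where
\begin{equation}
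\Xi=2P\cdot\sum_ik_i\tau_i+\sum_{i,j}k_i\cdot k_j\,\Delta_{ij}.
\end{equation}
The part of $\langle p'|(K+m^2)^{-1}|p\rangle$ which is linear in every leg is
then
\begin{equation}
{\cal D}_n=\int_0^\infty dT\,e^{-T(m^2+p'^2)}\sum_{\rm partitions}\
\prod_b\int_0^Td\tau_b\ e^{\Xi}\ {\cal P}\prod_bv_b(q_b).
\label{eq:dyson}
\end{equation}
The sum is over partitions of the legs into blocks $b$. All legs of a block have
the time $\tau_b$, the symbol ${\cal P}$ orders matrices in time, and
$q_b=P+\sum_{j\notin b}k_j\dot\Delta_{bj}$ is the mean of the momenta before and
after the block. Integrating over the times and amputating the scalar legs gives
a sum over ordered partitions,
\begin{equation}
{\cal A}_n=(p^2+m^2)(p'^2+m^2){\cal D}_n=\sum_{(b_1,\dots,b_r)}
\frac{v_{b_r}(q_{b_r})\cdots v_{b_1}(q_{b_1})}
{\prod_{l=1}^{r-1}\big[(p+k_{b_1}+\dots+k_{b_l})^2+m^2\big]}.
\label{eq:amputated}
\end{equation}

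In scalar QED, with the charge absorbed in $A=\sum_i\ep_ie^{ik_i\cdot x}$, we
have $v=2q\cdot A-A^2$. The blocks are single legs, of weight $2\ep_i\cdot q$,
and pairs, of weight $-2\ep_i\cdot\ep_j$. They are generated by the multilinear
part of
\begin{equation}
{\cal L}_J(\ep)=\exp\Big(2\sum_{i\in J}\ep_i\cdot q_i
-\sum_{\substack{i,j\in J\\ i\ne j}}\ep_i\cdot\ep_j\,\delta_{ij}\Big),
\qquad q_i=P+\sum_{j=1}^nk_j\dot\Delta_{ij},
\label{eq:L}
\end{equation}
with $J$ the set of all legs. Thus the integrand is $e^\Xi{\cal L}_J(\ep)$, which
is the formula of ref.~\cite{Daikouji}.

\section{Dressed scalar propagator in a non-abelian and gravitational background}
\label{sec:main}

Let $\mathfrak g$ be a compact Lie algebra with orthonormal basis $t_a$,
represented on the scalar by matrices with $[T^a,T^b]=if_{abc}T^c$. The
background consists of a metric $g_{\mu\nu}$, a two-form $B_{\mu\nu}$ and a gauge
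field $A_\mu^a$, with $D_\mu=\partial_\mu-iA_\mu^aT^a$. Acting on half-densities,
the kinetic operator is
\begin{equation}
K=-g^{-1/4}D_\mu\sqrt g\,g^{\mu\nu}D_\nu\,g^{-1/4}
+\frac14\Big(R-\frac1{12}H^2-\frac{\kappa^2}{2}F^2\Big).
\label{eq:K}
\end{equation}
Here $R>0$ on spheres, $F^2=F^a_{\mu\nu}F^{a\mu\nu}$,
$H^2=H_{\mu\nu\rho}H^{\mu\nu\rho}$, and
\begin{equation}
H_{\mu\nu\rho}=\big(\partial_\mu B_{\nu\rho}-\kappa^2A^a_\mu F^a_{\nu\rho}
+{\rm cyclic}\big)+\kappa^2f_{abc}A^a_\mu A^b_\nu A^c_\rho .
\end{equation}
The parameter $\kappa$ measures the gravitational coupling in units of the gauge
coupling. It is needed only for the self-interactions of
section~\ref{sec:trees}. For $\kappa=0$ and $B=0$, eq.~\eqref{eq:K} is
$-D^2+R/4$. Other curvature couplings will be included by adding a potential.

Regard $A$ as a $D\times\dim\mathfrak g$ matrix. We parametrize the background by
an unconstrained $D\times D$ matrix $e$ and a field $W_\mu^a$:
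\begin{equation}
g+B+\kappa^2AA^T=\frac{1+e}{1-e},\qquad A=(1-e)^{-1}W.
\label{eq:cayley}
\end{equation}
This covers every background close to the flat one and involves no gauge choice.
For $\kappa=0$, symmetric $e$ describes a general metric with $B=0$.

The matrix $\eh=(e,\kappa W)$ maps the ``right'' space
$\mathbb R^D\oplus\mathfrak g$ to the ``left'' space $\mathbb R^D$. On the sum of
these spaces define
\begin{equation}
E=\begin{pmatrix}0&\eh\\ \eh^T&0\end{pmatrix},\qquad
Q=(1+E)^{-1},\qquad S=(1-E^2)^{-1}.
\end{equation}
Let $j$ be the map $q\mapsto(q;q,0)$, and let $Z=(q;q,T^a/\kappa)$. In
appendix~\ref{app} we prove that
\begin{equation}
K=h^{\rm Weyl}+V+V_f,\qquad h=q^2+Z^T(Q-1)Z,
\label{eq:split}
\end{equation}
where
\begin{align}
V&=-\frac18g^{\mu\nu}\tr\big(S\,\partial_\mu E\,S\,\partial_\nu E\big)
+\frac14\big[j^TQ\,\partial_\mu E\,S\,\partial_\nu E\,Qj\big]^{\nu\mu},
\qquad g^{-1}=1+j^T(Q-1)j,\label{eq:V}\\
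V_f&=\frac{f_{abc}}{2\kappa}(j^TQ)^{\mu b}(SE\,\partial_\mu E\,S)^{ca}
-\frac{f_{abc}f_{a'b'c'}}{8\kappa^2}
\Big(\delta^{aa'}+\frac23X^{aa'}\Big)X^{bb'}X^{cc'},
\label{eq:Vf}
\end{align}
and $X^{ab}=(S-1)^{ab}$. Each color index on $E$ brings a factor $\kappa$, so
these expressions are regular at $\kappa=0$. The term $V_f$ is of order
$\kappa^2$. It vanishes if $\kappa=0$ or if $\mathfrak g$ is abelian.

We now insert plane waves,
\begin{equation}
\eh=2\sum_{i=1}^n\ep_i\eb_i^{\,T}e^{ik_i\cdot x}.
\label{eq:waves}
\end{equation}
For a graviton, a term which from now on includes two-form polarizations,
$\eb_i\in\mathbb R^D$. For a gluon $\eb_i=\frac\kappa2t_{a_i}$, so that it
contributes $\ep_it_{a_i}e^{ik_i\cdot x}$ to $W$. No transversality, trace or
mass-shell condition is imposed. General polarization tensors follow by
linearity.

To expand~\eqref{eq:split}, give each leg a left slot $\ep_i$ and a right slot
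$\eb_i$. Two left slots can be joined by a \emph{link} of weight
$-2\ep_i\cdot\ep_j$, and two right slots by a link of weight
$-2\eb_i\cdot\eb_j$. A slot which is not joined is an \emph{end}. A left end has
weight $2\ep_i\cdot q$. A right end has weight $2\eb_i\cdot q$ for a graviton and
$T^{a_i}$ for a gluon.

A connected set of linked legs is a \emph{chain} $\pi=(i_1,\dots,i_r)$, with two
ends, or a \emph{ring} $\rho$, with none. A single leg is a chain of length one.
Left and right links alternate, so a ring has even length. Let $w_\rho$ be the
product of the weights in a ring. Let $w_\pi(x,y)$ be that of a chain, with $x$
and $y$ replacing $q$ at the ends on $i_1$ and $i_r$. If both ends are
generators, their product is symmetrized.

We claim that the blocks of $v=q^2-h-V$ are
\begin{align}
v_\pi(q)&=w_\pi(q,q)-\frac14\sum_{\substack{s<t\\ t-s\ \rm odd}}
w_\pi(k_{i_t},k_{i_s}),\label{eq:b1}\\
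v_\rho&=-\frac12\,w_\rho\sum_{\{i,j\}}k_i\cdot k_j,\qquad
v_{\rho\pi}=\frac14\,w_\rho\sum_{(i,j)}w_\pi(k_i,k_j).\label{eq:b2}
\end{align}
The sums in~\eqref{eq:b2} run over unordered and ordered pairs, respectively, of
legs of the ring at odd distance from each other. The sum in~\eqref{eq:b1} and
the block $v_{\rho\pi}$ are present only when neither end of $\pi$ is a
generator.

To prove this, note that leg $i$ contributes
$2(\ep_i\eb_i^{\,T}+\eb_i\ep_i^T)e^{ik_i\cdot x}$ to $E$, where $\ep_i$ lies in
the left space and $\eb_i$ in the right one. In the multilinear part of
$-Z^T(-E)^rZ$, each chain of length $r$ appears once in each direction. Its
coefficient is $-2(-2)^r=4(-2)^{r-1}$, which is the product of the weights of two
ends and $r-1$ links. This gives the first term of~\eqref{eq:b1}.

In the second term of~\eqref{eq:V}, the two factors $Q$ supply any number of legs
outside the differentiated ones. The factor $S$ supplies an even number between
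them. The derivatives thus act on positions $s<t$ with $t-s$ odd, and give
$-k_{i_s\mu}k_{i_t\nu}$. Since the indices are crossed, $k_{i_t}$ is contracted
with the first end and $k_{i_s}$ with the last. The contribution to $-V$ is the
previous chain weight with $q\otimes q$ replaced by
$-\frac14k_{i_t}\otimes k_{i_s}$. This completes~\eqref{eq:b1}.

The trace in~\eqref{eq:V} produces rings with two marked legs $i,j$ at odd
distance. A given ring and pair appear four times, since there are two directions
and two choices for the leg carrying $\partial_\mu$. The contribution to $-V$ is
therefore $-\frac12w_\rho\,k_i\cdot g^{-1}k_j$. The constant term of $g^{-1}$
gives $v_\rho$. By the chain expansion, the remaining terms of
$k_i\cdot g^{-1}k_j$ are $-\frac12\sum_\pi[w_\pi(k_i,k_j)+w_\pi(k_j,k_i)]$, and
they give $v_{\rho\pi}$.

Every monomial in~\eqref{eq:b1} and~\eqref{eq:b2} is one that also occurs in the
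product of two copies of~\eqref{eq:L}. We thus arrive at the master formula
\begin{equation}
\boxed{\ {\cal D}_n=\int_0^\infty dT\,e^{-T(m^2+p'^2)}\prod_{i=1}^n
\int_0^Td\tau_i\ e^{\Xi}\ {\cal L}_{\rm all}(\ep)\ {\cal L}_{\rm grav}(\eb)\
{\cal C}\ \Big|_{\rm m.l.}\ }
\label{eq:master}
\end{equation}
The left factor runs over all legs and the right one over the gravitons. The
color factor is
\begin{equation}
{\cal C}={\cal P}\exp\Big(\sum_{i}\sigma_iT^{a_i}\Big)\,
\exp\Big(-\frac{\kappa^2}4\sum_{i\ne j}\sigma_i\sigma_j\,\delta^{a_ia_j}
\delta_{ij}\Big),
\label{eq:C}
\end{equation}
with sums over the gluons, and ``m.l.'' selects the term linear in every $\ep_i$,
$\eb_i$ and $\sigma_i$.

In the expansion of~\eqref{eq:master}, each link comes with a delta function.
Products of these with $\Delta$ and $\dot\Delta$ are defined by the following
rules:
\begin{equation}
\begin{array}{lll}
\text{chain:}&\dot\Delta_{i_1i_t}\dot\Delta_{i_ri_s}\to-\frac14,&
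s<t,\quad t-s\text{ odd};\\[1mm]
\text{ring:}&\Delta_{ij}\to-\frac14,&i,j\text{ at odd distance in the ring};\\[1mm]
\text{ring and chain:}&\dot\Delta_{i_1i}\dot\Delta_{i_rj}\to+\frac14,&
i,j\text{ at odd distance in the ring}.
\end{array}
\label{eq:rules}
\end{equation}
The two factors $\dot\Delta$ come from the two ends of the chain. The factor
$\Delta_{ij}$ comes from the first-order term $2k_i\cdot k_j\Delta_{ij}$ of
$e^\Xi$. In each case, the delta functions of the links involved are replaced by
delta functions that put all those legs at one time, forming a block. Each ring
must be removed by exactly one use of the second or third rule, and we sum over
all ways of doing so. A ring that is left over is proportional to $\delta(0)$ and
is dropped. Every other $\Delta$ or $\dot\Delta$ inside a block is zero, and
generators at equal times are symmetrized.

With these definitions the proof of~\eqref{eq:master} is immediate. Its
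multilinear expansion is the sum over all ways of linking the slots, with the
weights given above. At an end in a block $b$ we have
$q_i=q_b+\sum_{j\in b}k_j\dot\Delta_{ij}$. The three rules then produce
$v_\pi(q_b)$, $v_\rho$ and $v_{\rho\pi}$, and the result is eq.~\eqref{eq:dyson}
with $v=q^2-h-V$.

Therefore \emph{eq.~\eqref{eq:master} is the exact $n$-leg term of the propagator
of $K$, off shell and for every $n$, when $\kappa=0$ or $\mathfrak g$ is
abelian}. In general it is the propagator of $K-V_f$. Any additional potential
$U(x)$ is included through extra blocks of weight $-U_b$, which enter $\Xi$ and
$q_i$ through their momenta. The choice $U=V_f$ restores~\eqref{eq:K}. For
$\kappa=0$, the choice $U=(\xi-\frac14)R+\frac1{48}H^2$ gives $-D^2+\xi R$.

The values in~\eqref{eq:rules} have a simple interpretation, which is not needed
for the proof. Label derivatives by $L$ or $R$ according to their slot, and allow
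partial integration in either. Treat $\Delta_{LR}$ as an ordinary delta function,
and set $\Delta$, $\Delta_L$, $\Delta_R$ and $\delta$ to zero at coincident
times. Then formally
\begin{equation}
\int\Delta_{LL}\Delta_R^2=\big[\Delta_L\Delta_R^2\big]_{-\infty}^{\infty}=\frac14,
\qquad
\int\Delta_{LL}\Delta_{RR}\,\Delta=-\int\Delta_{RR}\Delta_L^2=-\frac14.
\end{equation}
These are the first two rules for two legs. The dependence on odd distance
reflects the convolution $\Delta_{LL}*\Delta_{RR}=\delta$, which removes links in
pairs. Fixing products of distributions by covariance is familiar from
ref.~\cite{KC}.

\subsection{Color factor for an arbitrary representation}

Nothing above depends on the representation. The dependence on it can be made
explicit with group coherent states~\cite{Perelomov}. Take $\mathfrak g$
semisimple, with highest weight $\lambda=\sum_s\lambda_s\omega_s$, and let
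$|\omega_s\rangle$ be the unit highest weight vectors of the fundamental
representations. The irreducible representation is spanned by the group orbit of
$|\lambda\rangle=\bigotimes_s|\omega_s\rangle^{\otimes\lambda_s}$.

The operator ${\cal W}={\cal P}\exp(\sum_i\sigma_iT^{a_i})$ is a product of
exponentials of generators, so it acts separately on each tensor factor. For
group elements $u,u'$ labeling the external color states,
\begin{equation}
\langle\lambda|u\,{\cal W}u'|\lambda\rangle
=\prod_s\langle\omega_s|u\,{\cal W}u'|\omega_s\rangle^{\lambda_s}.
\end{equation}
For $SU(N_c)$ the factors are the leading $s\times s$ minors of $u{\cal W}u'$ in
the defining representation, and $\lambda_s$ are the differences of row lengths
of the Young diagram. A single row or column gives the cases of ref.~\cite{ABC}.
With no gravitons and $\kappa=0$, there are no rings and no right links, and
eq.~\eqref{eq:master} becomes the formula of that paper, up to conventions.

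\subsection{One and two external legs}

For one leg, ${\cal A}_1=2\ep\cdot P\,T^a$ for a gluon and
${\cal A}_1=4(\ep\cdot P)(\eb\cdot P)$ for a graviton. The contact term of
graviton 1 and gluon 2 is $-4(\ep_1\cdot\ep_2)(\eb_1\cdot P)T^{a_2}$. For two
gravitons there are two chains and one ring, which give
\begin{align}
v_{12}={}&-8\,\ep_1\cdot\ep_2\Big[(\eb_1\cdot P)(\eb_2\cdot P)
-\tfrac14(\eb_1\cdot k_2)(\eb_2\cdot k_1)\Big]+(\ep\leftrightarrow\eb)\nonumber\\
&-2k_1\cdot k_2\,(\ep_1\cdot\ep_2)(\eb_1\cdot\eb_2).
\end{align}

As a check, take $m=0$, $p=p'=0$ and $k_1=-k_2=k$. The two exchange terms
in~\eqref{eq:amputated} add
$2(\ep_1\cdot k)(\eb_1\cdot k)(\ep_2\cdot k)(\eb_2\cdot k)/k^2$. The total is
\begin{equation}
{\cal A}_2=2k^2\,(\ep_1\cdot\Pi\ep_2)(\eb_1\cdot\Pi\eb_2),\qquad
\Pi=1-\frac{kk^T}{k^2}.
\label{eq:two}
\end{equation}
It is transverse on both sides, and would not be for any other values of the two
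constants $-\frac14$ in~\eqref{eq:rules}. For a singlet scalar the same formula
covers two gluons, with $\Pi=1$ on $\mathfrak g$.

These examples also show that, in the variables~\eqref{eq:cayley}, the curvature
couplings are forced by factorization. Set $\kappa=0$ and add
$\alpha R+\beta H^2$ to $K$. The one-graviton vertex changes by
$-4\alpha[k^2\ep\cdot\eb-(\ep\cdot k)(\eb\cdot k)]$. If $\alpha=0$, the
two-graviton vertex acquires a nonzero multiple of
$\beta\,k_1\cdot k_2(\ep_1\cdot\eb_2)(\eb_1\cdot\ep_2)$. Contractions of left
with right polarizations are therefore absent only for $\alpha=\beta=0$.

\subsection{Closing the line}

The one-loop effective action is
$\Gamma=\int_0^\infty\frac{dT}Te^{-m^2T}\,{\rm Tr}\,e^{-TK}$. To compute the
trace we set $p'=p$ in the integrand of~\eqref{eq:master} and integrate over $p$.
The rules~\eqref{eq:rules} do not involve $p$, so they commute with this Gaussian
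integral. With $\eb_i=0$ for gluons, it gives
\begin{equation}
(4\pi T)^{-D/2}\exp\Big[\frac1T\Big(\sum_i(k_i\tau_i+\ep_i+\eb_i)\Big)^2\Big].
\end{equation}
Let $G_{ij}=2\Delta_{ij}-(\tau_i-\tau_j)^2/T$, with dots denoting derivatives in
$\tau_i$. Using $\sum_ik_i=0$ we obtain
\begin{align}
\Gamma_n={}&\int_0^\infty\frac{dT}{T}\frac{e^{-m^2T}}{(4\pi T)^{D/2}}
\prod_i\int_0^Td\tau_i\ \tr{\cal C}\ \exp\sum_{i,j}\Big[
\frac12G_{ij}k_i\cdot k_j+\dot G_{ij}(\ep_i+\eb_i)\cdot k_j\nonumber\\
&\qquad-\frac12\ddot G_{ij}(\ep_i\cdot\ep_j+\eb_i\cdot\eb_j)
+\frac2T\,\ep_i\cdot\eb_j\Big]\Big|_{\rm m.l.},
\label{eq:loop}
\end{align}
to which the blocks of $V_f$ are added as before. For gravitons, and up to
conventions for the polarizations, this is the exponent of Bern, Dunbar and
Shimada~\cite{BDS,BDSreview}. The constant mixed term, which in string theory
comes from the zero mode, arises here from the loop momentum. With the
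rules~\eqref{eq:rules} applied to the parts $\Delta$, $\dot\Delta$ and $\delta$
of the Green functions, it gives the irreducible amplitudes of the
operator~\eqref{eq:K} off shell.

For an independent check, take two gravitons with $k_1=-k_2=k$ and all
polarizations orthogonal to $k$. We have $\int d\tau_1d\tau_2\,G_{12}=T^3/6$ and
\begin{equation}
\int d\tau_1d\tau_2\,G_{12}\ddot G_{12}^2=-2T+\tfrac23T,
\end{equation}
where $-2T$ comes from the ring rule. At order $k^2$ the $\tau$ integrals
in~\eqref{eq:loop} give
\begin{equation}
\tfrac23k^2T\Big[2(\ep_1\cdot\ep_2)(\eb_1\cdot\eb_2)
-(\ep_1\cdot\eb_2)(\eb_1\cdot\ep_2)-(\ep_1\cdot\eb_1)(\ep_2\cdot\eb_2)\Big].
\end{equation}
The known heat kernel coefficient~\cite{Vassilevich} of~\eqref{eq:K} is
$T\int\sqrt g\,(-\frac1{12}R+\frac1{48}H^2)$. For transverse
$\delta g=e+e^T$ and $B=e-e^T$, its quadratic part is
$T\int[\frac16\tr\partial e\,\partial e^T-\frac1{12}\tr\partial e\,\partial e
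-\frac1{12}(\partial\tr e)^2]$. Inserting~\eqref{eq:waves} reproduces all three
terms.

\subsection{Covariance and Ward identities}

The operator~\eqref{eq:K} is invariant under $\delta B=d\Lambda$. It is covariant
under diffeomorphisms $\xi^\mu$ and gauge transformations $\theta^a$, with the
usual shift of $B$ that keeps $H$ invariant. Hence
\begin{equation}
\delta(K+m^2)^{-1}=\big[\,\xi\cdot\partial+\tfrac12\partial\cdot\xi
+i\theta^aT^a,\ (K+m^2)^{-1}\big].
\label{eq:ward}
\end{equation}
The variations of our fields follow from~\eqref{eq:cayley}:
\begin{equation}
\delta e=\tfrac12(1-e)\,\delta(g+B+\kappa^2AA^T)\,(1-e),\qquad
\delta W=(1-e)\delta A-\delta e\,A.
\end{equation}
At lowest order,
\begin{equation}
2\delta e_{\mu\nu}=\partial_\mu(\xi+\Lambda)_\nu+\partial_\nu(\xi-\Lambda)_\mu,
\qquad \delta W_\mu=\partial_\mu\theta .
\label{eq:lin}
\end{equation}
The replacements $\ep_i\to k_i$ and, for gravitons, $\eb_i\to k_i$ are thus
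independent gauge transformations. The multilinear parts of~\eqref{eq:ward} are
the corresponding Ward identities. For example, $\ep\to k$ in the one-graviton
vertex gives $2(p'^2-p^2)\,\eb\cdot P$. For generic momenta, each term of the
commutator lacks one of the two external poles and drops out after amputation on
shell.

\subsection{Self-interactions and complete amplitudes}
\label{sec:trees}

Let ${\cal S}_n$ be the amputated formula~\eqref{eq:amputated}, including the
blocks of $V_f$, for a massless singlet scalar at $p=p'=0$. Consider the action
\begin{equation}
I=\int\sqrt g\,e^{-2\Phi}\Big(R+4(\nabla\Phi)^2-\frac1{12}H^2
-\frac{\kappa^2}2F^2\Big)=4\int\psi K\psi,\qquad \psi=g^{1/4}e^{-\Phi},
\label{eq:I}
\end{equation}
where the second form follows by partial integration. It is quadratic in $\psi$.
Write $K=-\partial^2-v$ and $\psi=1+\chi$. The equation $K\psi=0$ gives
$\chi=K^{-1}v|1\rangle$, where $|1\rangle$ is the constant function, and then
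\begin{equation}
I=-4\langle1|\,v+vK^{-1}v\,|1\rangle.
\end{equation}
This is eq.~\eqref{eq:amputated} at zero momentum. Hence, provided no proper
subset of the momenta sums to zero, $-4{\cal S}_n$ is the off-shell $n$-point
vertex of~\eqref{eq:I} with the dilaton eliminated. For $n=2$,
eq.~\eqref{eq:two} is the double copy of the Maxwell kinetic term found in
ref.~\cite{DHP}.

For three transverse on-shell legs only single blocks contribute. Let
$Y(\ep)=\ep_1\cdot\ep_2\ \ep_3\cdot k_1+{\rm cyclic}$. The chain with left link
$12$ and right link $23$ gives
$-8(\ep_1\cdot\ep_2)(\ep_3\cdot k_1)(\eb_2\cdot\eb_3)(\eb_1\cdot k_2)$. The ring
$12$ with the chain $3$ gives
$-8(\ep_1\cdot\ep_2)(\ep_3\cdot k_1)(\eb_1\cdot\eb_2)(\eb_3\cdot k_1)$. The six
chains and three rings add up to ${\cal S}_3=-8Y(\ep)Y(\eb)$. For three gluons,
$V_f$ gives ${\cal S}_3=-i\kappa^2f_{a_1a_2a_3}Y(\ep)$. These are the expected
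three-point amplitudes.

We can now build the trees attached to the line. Take $\kappa\neq0$, and let the
external legs be transverse and on shell, with otherwise generic complex momenta.
Start from ${\sf e}_i=\ep_i\eb_i^{\,T}$. For each set $J$ of at least two legs,
define the matrix ${\sf e}_J$ by
\begin{equation}
2k_J^2\,\tr(\zeta^T{\sf e}_J)=-\sum_{\substack{J=J_1\sqcup\dots\sqcup J_r\\ r\ge2}}
{\cal S}_{r+1}(\zeta,{\sf e}_{J_1},\dots,{\sf e}_{J_r}).
\label{eq:rec}
\end{equation}
The sum is over unordered partitions, and $\zeta$ is an arbitrary polarization
matrix with momentum $-k_J$. Terms whose first or last block is a single external
leg have vanishing numerator and are omitted. This amounts to setting the
one-particle modes of $\chi$ to zero.

We claim that $\eh=2\sum_J{\sf e}_Je^{ik_J\cdot x}$ solves the field equations
of~\eqref{eq:I} at every multilinear order. The equation $K\psi=0$ is solved as
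above. The component $J$ of the remaining equation $\int\psi\,\delta K\,\psi=0$
is
\begin{equation}
2k_J^2\tr(\zeta^T\Pi\,{\sf e}_J\Pi)+\sum_{r\ge2}{\cal S}_{r+1}
(\zeta,{\sf e}_{J_1},\dots,{\sf e}_{J_r})=0,
\label{eq:eom}
\end{equation}
where we used~\eqref{eq:two}. For single legs the field equations hold by the
on-shell conditions. Assume that they hold for all proper subsets of $J$. In the
Noether identities of~\eqref{eq:I}, only the linear
transformations~\eqref{eq:lin} then contribute at order $J$. They imply that the
left side of~\eqref{eq:eom} is transverse in both indices of $\zeta$. Its first
term is transverse by itself, so the sum is too. The matrix defined
by~\eqref{eq:rec} therefore obeys $\Pi{\sf e}_J\Pi={\sf e}_J$ and
solves~\eqref{eq:eom}. This proves the claim by induction.

On this solution, the singlet equation $K\psi=0$ implies for any representation
that
\begin{equation}
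\psi^{-1}K\psi=-\frac{e^{2\Phi}}{\sqrt g}D_\mu\sqrt g\,e^{-2\Phi}g^{\mu\nu}D_\nu .
\end{equation}
Conjugation by $\psi$ does not affect on-shell amplitudes. Our scalar is thus
equivalent to one with the minimal action
$\int\sqrt g\,e^{-2\Phi}(|D\phi|^2+m^2|\phi|^2)$. Tree amplitudes with one scalar
line are the multilinear terms of its amputated on-shell propagator in the
classical multi-wave solution~\cite{BB,RS}. The complete amplitude is therefore
\begin{equation}
{\cal M}_n=\sum_{\{1,\dots,n\}=J_1\sqcup\dots\sqcup J_r}
{\cal A}_r({\sf e}_{J_1},\dots,{\sf e}_{J_r})\Big|_{p^2=p'^2=-m^2}.
\label{eq:complete}
\end{equation}
Both the line and the trees are computed from~\eqref{eq:master}
and~\eqref{eq:Vf}.

The limit $\kappa\to0$ at fixed $W$ is regular, since the gauge field equation
only contains an overall factor $\kappa^2$. The gluons then obey the Yang--Mills
equation and do not act back on the geometry. With no external gravitons,
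eq.~\eqref{eq:complete} becomes the complete scalar QCD amplitude, including the
three- and four-gluon vertices omitted in ref.~\cite{ABC}.

Equation~\eqref{eq:rec} is a recursion of Berends--Giele type~\cite{BG}. Such
recursions are known in double field theory~\cite{CKL}, and other constructions
of on-shell amplitudes exist at all multiplicities~\cite{ET}. The point here is
that all the vertices are supplied by the formula for the dressed propagator.

\section{Conclusions and outlook}

We have extended the gluon-dressed scalar propagator to any number of gravitons
and any color representation, with all legs off shell. The integrand factorizes
into left and right parts, and the three rules~\eqref{eq:rules} evaluate all its
singular terms. The same expression gives the irreducible one-loop amplitudes,
the vertices of the action~\eqref{eq:I}, and the complete tree amplitudes with
one scalar line.

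Some questions remain. The term $V_f$ is known in closed form and respects the
separation of indices, but it is added as a separate vertex. It would be
preferable to obtain it from a current algebra on the worldline. We have also not
derived the pinch rules of ref.~\cite{BDS}, which would replace the
recursion~\eqref{eq:rec} by an operation on the integrand. Finally, $R/4$ is the
curvature term of the squared Dirac operator. This suggests that a supersymmetric
version of the left factor may describe the quark propagator.

\appendix
\section{Weyl symbol of the kinetic operator}
\label{app}

Here we prove eqs.~\eqref{eq:split}--\eqref{eq:Vf}. We start with the ordering,
rederiving a standard identity~\cite{dBPSvN,BvN} in our conventions. Let
\begin{equation}
\gamma_\mu=\partial_\mu\ln\sqrt g,\qquad
\Gamma^\alpha=g^{\mu\nu}\Gamma^\alpha_{\mu\nu},\qquad
\Sigma=g^{\mu\nu}\Gamma^\alpha_{\mu\beta}\Gamma^\beta_{\nu\alpha}.
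\end{equation}
We have $\partial_\mu g^{\mu\nu}=-\Gamma^\nu-\gamma^\nu$ and
$g^{\mu\nu}\partial_\alpha\Gamma^\alpha_{\mu\nu}
=\partial_\alpha\Gamma^\alpha+2\Sigma$. Inserting these in the definition of $R$
gives
\begin{equation}
R=-\partial_\mu\partial_\nu g^{\mu\nu}-2\partial_\mu\gamma^\mu
-\gamma_\mu\gamma^\mu+\Sigma .
\end{equation}
The first term of~\eqref{eq:K} equals
$-D_\mu g^{\mu\nu}D_\nu+\frac12\partial_\mu\gamma^\mu+\frac14\gamma_\mu\gamma^\mu$.
With $h=g^{\mu\nu}(q-A^aT^a)_\mu(q-A^bT^b)_\nu$, we also have
$-D_\mu g^{\mu\nu}D_\nu=h^{\rm Weyl}+\frac14\partial_\mu\partial_\nu g^{\mu\nu}$.
Therefore
\begin{equation}
K=h^{\rm Weyl}+\frac14\Sigma-\frac1{48}H^2-\frac{\kappa^2}8F^2 .
\label{eq:A1}
\end{equation}

Next define $N=(1-e)^{-1}$, $M=(1-\eh\eh^T)^{-1}$ and
$\bar M=(1-\eh^T\eh)^{-1}=1+\eh^TM\eh$. Then
\begin{equation}
Q=\begin{pmatrix}M&-M\eh\\-\eh^TM&\bar M\end{pmatrix},\qquad
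S=\begin{pmatrix}M&0\\0&\bar M\end{pmatrix}.
\end{equation}
The symmetric part of~\eqref{eq:cayley} reads
$g=N+N^T-1-\kappa^2AA^T=NM^{-1}N^T$, so that $M=N^Tg^{-1}N$. Writing
$Z=(q;Z_R)$, we find
\begin{equation}
Z^TQZ-Z_R^TZ_R=(q-\eh Z_R)^TM(q-\eh Z_R)=h,
\end{equation}
because $N(q-\eh Z_R)=q-A^aT^a$. This is the expression for $h$
in~\eqref{eq:split}. Setting $T^a=0$ gives the expression for $g^{-1}$
in~\eqref{eq:V}.

For the potential, introduce the block matrices
\begin{equation}
{\sf a}=\begin{pmatrix}N-\kappa^2AA^T\\-\kappa A^T\end{pmatrix},\qquad
{\sf b}=\begin{pmatrix}\kappa A\\1\end{pmatrix}.
\end{equation}
The formula for $g$ implies $N\eh=(N-1,\kappa A)=(g,0)-{\sf a}^T$. Substituting
this in $\bar M=1+(N\eh)^Tg^{-1}N\eh$ and in $Q$ gives
\begin{equation}
\bar M={\sf a}\,g^{-1}{\sf a}^T+{\sf b}{\sf b}^T,\qquad
j^TQ=\big(g^{-1}N,\ g^{-1}{\sf a}^T\big).
\label{eq:A2}
\end{equation}
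From $\partial N=N\,\partial e\,N$ and $A=NW$ we further obtain
\begin{equation}
N\,\partial_\mu\eh\,{\sf b}=\kappa\,\partial_\mu A,\qquad
2N\,\partial_\mu\eh\,{\sf a}=\partial_\mu g+b_\mu=:{\cal E}_\mu,
\label{eq:A3}
\end{equation}
where $b_\mu=\partial_\mu B+\kappa^2(A\,\partial_\mu A^T-\partial_\mu A\,A^T)$ is
an antisymmetric matrix. Let $F_0$ and $H_0$ denote the field strengths with
$f_{abc}$ set to zero. Then $H_{0\mu\nu\rho}=b_{\mu\nu\rho}+{\rm cyclic}$.

In what follows, indices are raised with $g^{\mu\nu}$ after differentiation. By
eqs.~\eqref{eq:A2} and~\eqref{eq:A3}, the two terms of $V$ are
\begin{align}
-\frac14g^{\mu\nu}\tr\big(\partial_\mu\eh^TM\partial_\nu\eh\,\bar M\big)
&=-\frac1{16}{\cal E}_{\mu\nu\rho}{\cal E}^{\mu\nu\rho}
-\frac{\kappa^2}4\partial_\mu A^a_\nu\,\partial^\mu A^{a\nu},\\
\frac14\big[j^TQ\,\partial_\mu E\,S\,\partial_\nu E\,Qj\big]^{\nu\mu}
&=\frac1{16}\big({\cal E}_{\mu\nu\rho}{\cal E}^{\nu\mu\rho}
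+{\cal E}_{\mu\rho\nu}{\cal E}^{\nu\rho\mu}\big)
+\frac{\kappa^2}4\partial_\mu A^a_\nu\,\partial^\nu A^{a\mu}.
\end{align}
Put $s_{\mu\nu\rho}=\partial_\mu g_{\nu\rho}$. The cross terms between $s$ and $b$
cancel. The definitions of $\Sigma$ and $H_0$ give
\begin{equation}
\Sigma=-\tfrac14s_{\mu\nu\rho}s^{\mu\nu\rho}
+\tfrac12s_{\mu\nu\rho}s^{\nu\mu\rho},\qquad
H_0^2=3b_{\mu\nu\rho}b^{\mu\nu\rho}-6b_{\mu\nu\rho}b^{\nu\mu\rho}.
\end{equation}
Consequently
\begin{equation}
V=\frac14\Sigma-\frac1{48}H_0^2-\frac{\kappa^2}8F_0^2 .
\end{equation}

It remains to collect the terms of~\eqref{eq:A1} that contain structure
constants. We have
\begin{equation}
F^a_{\mu\nu}=F^a_{0\mu\nu}+f_{abc}A^b_\mu A^c_\nu,\qquad
H_{\mu\nu\rho}=H_{0\mu\nu\rho}-2\kappa^2f_{abc}A^a_\mu A^b_\nu A^c_\rho .
\end{equation}
Since $X^{ab}=(\eh^TM\eh)^{ab}=\kappa^2g^{\mu\nu}A^a_\mu A^b_\nu$, the terms
quadratic in $f$ are the second term of~\eqref{eq:Vf}. With $u^a=g^{-1}A^a$, the
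terms linear in $f$ are
\begin{align}
&-\frac{\kappa^2}2f_{abc}u^{b\mu}u^{c\nu}\partial_\mu A^a_\nu
+\frac{\kappa^2}4f_{abc}u^{b\mu}u^{c\nu}u^{a\rho}b_{\mu\nu\rho}\nonumber\\
&\qquad=-\frac\kappa2f_{abc}u^{b\mu}(u^c)^TN\,\partial_\mu\eh\,
\big({\sf b}\,t_a-\kappa\,{\sf a}\,u^a\big).
\end{align}
Here we used~\eqref{eq:A3}; the symmetric part of ${\cal E}_\mu$ drops out by the
antisymmetry of $f$. By eq.~\eqref{eq:A2}, the last bracket is $\bar Mt_a$ and
$\kappa u^{b\mu}=-(j^TQ)^{\mu b}$. Finally, $\kappa(u^c)^TN=t_c^T\eh^TM$, and
$\eh^TM\,\partial_\mu\eh\,\bar M$ is the right-right block of
$SE\,\partial_\mu E\,S$. This gives the first term of~\eqref{eq:Vf} and completes
the proof.

\begin{thebibliography}{99}
\bibitem{Perelman} G.~Perelman, ``The entropy formula for the Ricci flow and its
geometric applications,'' math/0211159.
\end{thebibliography}

\end{document}
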